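# Global Dynamics of Matter Creation Cosmologies with an Arbitrary Creation Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adiabatic creation of dark matter can accelerate the universe without dark energy. Recent phase space studies of this mechanism treat the creation rate $\Gamma$ one formula at a time, in a flat isotropic universe. We consider an arbitrary rate $\Gamma(H)$ in every Bianchi type except IX. We allow any number of conserved non-phantom components, and any number of fluids fed by the dark matter at rates $\nu_iH\rho_{\rm dm}$. Using a Lyapunov function, we prove that $H$ has a finite or infinite limit along every solution. This gives a cosmic no-hair theorem with a necessary and sufficient hypothesis: all solutions approach one de Sitter state if and only if $\Gamma/H-3-\sum_i\nu_i$ has a single zero and passes there from positive to negative values. For flat two-fluid universes we also prove convergence for a wide class of interactions, under either of two monotonicity conditions. Recently found accelerating scaling points are therefore global attractors. When both conditions fail, the attractor can be a limit cycle on which the universe accelerates forever and crosses the phantom divide periodically.

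## I. Introduction

The present acceleration of the universe [1] is usually attributed to dark energy or to a modification of gravity [2]. A third possibility comes from the thermodynamics of open systems, where the creation of particles produces a negative pressure [3]. If the created particles are cold dark matter (DM), this pressure can imitate a cosmological constant [4].

No accepted microscopic theory fixes the creation rate $\Gamma$, so the subject has developed through examples. For one fluid in a flat Friedmann-Lemaître-Robertson-Walker (FLRW) universe, the dynamics is one-dimensional and the de Sitter states are the roots of $\Gamma=3H$ [5]. Particular rates have been studied with curvature [6] and with a second fluid [7]. Anisotropic examples with viscosity or matter creation are discussed in [8], and it is known that bulk viscosity can invalidate cosmic no-hair behaviour [9].

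The work closest to ours is that of Halder, de Haro, Pan, Saha and Chakraborty [10]. They found the critical points of the flat two-fluid system for thirteen rates, eleven of the form $\Gamma(H)$ and two of the form $\gamma_H\dot H$. A sequel [11] combined a constant rate with six interactions and found accelerating scaling attractors for three of them. Chatterjee [12] analysed a four-fluid model with another specific rate. These studies infer the global picture from eigenvalues, boundary flows and numerical orbits. They leave open whether other rates can behave differently, whether the attractors survive large anisotropy, and whether every attractor is a critical point.

We address these questions through the following results.

1. For an arbitrary $\Gamma(H)$, in Bianchi types I–VIII and with any number of fluids, $H$ has a limit along every solution (Theorem 1). We characterize the rates for which one de Sitter state attracts all solutions (Theorem 2).
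2. In the noninteracting flat two-fluid model with $w>-1$, no rate $\Gamma(H)$ makes an individual scaling state attracting (Proposition 2).
3. Convergence persists for a class of two-fluid interactions with three free functions, which contains all six models of [11] (Theorem 3).
4. Outside the hypotheses of Theorem 3, attracting limit cycles occur, already for one of the rates of [10] (Theorem 4).

Several tools are borrowed. Collecting shear, curvature and conserved matter into one decaying quantity is Wald's idea [13], later adapted to scalar fields [14]. Our Lyapunov functions combine the relative entropy used in reaction kinetics [15] with an integral term of Lur'e type [16]. Periodic solutions are known in other interacting cosmologies [17], and Hopf bifurcations in viscous ones [18].

Section II sets up the field equations. Section III contains the global analysis, and Section IV gives our conclusions. A lemma on planar systems is proved in Appendix A.

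## II. Matter Creation Cosmology

We set $8\pi G=1$ and consider an expanding, spatially homogeneous spacetime of any Bianchi type other than IX. This includes the flat and open FLRW universes. Let $3H$ be the expansion of the normals to the homogeneous slices, $a$ the mean scale factor, and $\sigma^2=\frac12\sigma_{ab}\sigma^{ab}$ the shear. The scalar curvature of the slices satisfies $R\le0$ [13]. A prime denotes $d/dN$, where $N=\ln a$ and $N=0$ initially.

We allow a cosmological constant $\Lambda\ge0$ and three kinds of matter:

- DM of density $\rho>0$, moving along the normals. Its only pressure is the creation pressure $p_c=-\Gamma\rho/(3H)$.
- A number $m\ge0$ of comoving perfect fluids with densities $\rho_i>0$ and constant equations of state $w_i>-1$. Each receives energy from the DM at the rate $Q_i=\nu_iH\rho$, with constant $\nu_i>0$.
- Separately conserved matter with total density $\mu\ge0$ and mean pressure $p$. We require $w_-\mu\le p\le w_+\mu$ for some constants $w_+\ge w_->-1$. Baryons, radiation and quintessence-like fluids are examples. Tilt and anisotropic stress are allowed.

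The setting of [10] with $w\ge-1$ is the flat FLRW case with $m=0$. Except in Section III D, $\Gamma$ is any $C^1$ function of $H\in(0,\infty)$ such that $\Gamma/H$ is bounded below. This holds in particular when $\Gamma\ge0$.

With $\lambda_i=3(1+w_i)$ and $\nu=\sum_i\nu_i$, the balance equations are

$$\rho'=G\rho,\qquad \rho_i'=\nu_i\rho-\lambda_i\rho_i,\tag{1}$$

where, from now on, $G$ denotes the net growth rate

$$G=\frac{\Gamma}{H}-3-\nu .\tag{2}$$

We fix $B>0$ such that $G\ge-B$.

Write $\rho_d=\rho+\sum_i\rho_i$ and $p_d=p_c+\sum_iw_i\rho_i$. The Gauss and Raychaudhuri equations are

$$3H^2=\rho_d+\mu+\sigma^2-\tfrac12R+\Lambda,\tag{3}$$

$$6\dot H=-6H^2-4\sigma^2-(\rho_d+3p_d)-(\mu+3p)+2\Lambda.\tag{4}$$

We introduce

$$E=\mu+\sigma^2-\tfrac12R\ge0,\qquad u=3H^2-\Lambda=\rho+\sum_i\rho_i+E.\tag{5}$$

Thus $H>H_\Lambda\equiv\sqrt{\Lambda/3}$, and we may regard $G$ as a function of either $H$ or $u$. The deceleration parameter is

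$$q=-1-\frac{u'}{2(u+\Lambda)}.\tag{6}$$

**Lemma 1.** *Whatever the creation rate,*

$$-\lambda_+E\le E'\le-\lambda_-E,\tag{7}$$

*where $\lambda_-=\min\{2,3(1+w_-)\}$ and $\lambda_+=\max\{6,3(1+w_+)\}$.*

*Proof.* We have $u'=6\dot H$, and (1) gives $\rho_d'=-3(\rho_d+p_d)$. Subtracting and using (4), the pressure $p_d$ cancels:

$$E'=-2E-4\sigma^2-(\mu+3p)=-\left[6\sigma^2+2\left(-\tfrac12R\right)+3(\mu+p)\right].$$

Comparing term by term with (5) gives (7). ∎

In particular, $\mu$, $\sigma^2$ and $R$ are $O(a^{-\lambda_-})$.

A *solution* will mean a future-inextendible solution, defined for $0\le N<N_+\le\infty$. We assume that solutions can be continued as long as $H$ stays in a compact subset of $(0,\infty)$. This is automatic when the conserved matter consists of comoving perfect fluids with constant equations of state. Indeed, (3) then bounds the densities and the extrinsic curvature, which in turn bounds the spatial metric and its inverse over finite times.

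**Lemma 2.** *If $N_+<\infty$, then $\rho\to\infty$.*

*Proof.* The function $\rho e^{BN}$ is nondecreasing, so $\rho$ has a limit in $(0,\infty]$. If the limit were finite, (1), (5) and (7) would keep $H$ in a compact subset of $(0,\infty)$. The elapsed time would be finite and the solution could be continued. ∎

## III. Phase Space Analysis

Equations (1), (5) and (7) do not form an autonomous system, because $E$ depends on all the anisotropic degrees of freedom. They nevertheless suffice to classify the late-time behaviour. All limits below are taken as $N\to N_+$.

### A. Model: arbitrary $\Gamma(H)$

**Theorem 1.** *Along every solution, $H$ has a limit $H_\infty\in[H_\Lambda,\infty]$. If $H_\Lambda<H_\infty<\infty$, then $\Gamma(H_\infty)=(3+\nu)H_\infty$.*

*Proof.* By Lemma 2 we may assume $N_+=\infty$.

*Step 1: a Lyapunov function.* For $X,Y>0$ let $K(X,Y)=X-Y+Y\ln(Y/X)$, which is nonnegative. Define

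$$V=-\int_1^uG(s)\,ds+\sum_iK(\nu_i\rho,\lambda_i\rho_i).\tag{8}$$

Since $K_X=1-Y/X$ and $K_Y=\ln(Y/X)$, equations (1) give

$$K(\nu_i\rho,\lambda_i\rho_i)'=G\rho_i'-D_i,\qquad D_i=\lambda_i(\nu_i\rho-\lambda_i\rho_i)\ln\frac{\nu_i\rho}{\lambda_i\rho_i}\ge0.$$

Using $u'=G\rho+\sum_i\rho_i'+E'$, we obtain

$$V'=-\rho G^2-\sum_iD_i-GE'.\tag{9}$$

*Step 2: control of the last term.* By (7), $-GE'\le\lambda_+E\max(G,0)$. Since $G$ may be unbounded, we treat large and small densities separately.

Where $\rho\ge1$, this expression is at most $\frac12\rho G^2+\frac12\lambda_+^2E^2$. Where $\rho<1$, it is at most $\lambda_+E(G+B)$.

Put $\psi=\min(\ln\rho,0)$. This function is locally Lipschitz. Almost everywhere, $\psi'$ equals $G$ on $\{\rho<1\}$ and vanishes elsewhere. As $\psi\le0$ and $E'\le0$,

$$\int_{[0,N]\cap\{\rho<1\}}EG=\big[E\psi\big]_0^N-\int_0^NE'\psi\le E(0)|\psi(0)|.$$

Both $E$ and $E^2$ are integrable by Lemma 1. Hence there is a constant $C$ such that, for all $N$,

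$$V(N)+\int_0^N\Big(\tfrac12\rho G^2+\sum_iD_i\Big)\le C.\tag{10}$$

*Step 3: bounds on a compact range of $u$.* Suppose that $u$ visits $[u_1,u_2]\subset(0,\infty)$ at arbitrarily late times, and let $S$ be the set of times at which it lies there. The integral in (8) is bounded on $S$. Therefore (10) shows that each $K(\nu_i\rho,\lambda_i\rho_i)$ is bounded on $S$, and that

$$\int_0^\infty\Big(\rho G^2+\sum_iD_i\Big)<\infty.\tag{11}$$

Moreover, $\rho$ is bounded away from zero on $S$. Otherwise $\rho\to0$ along a sequence of times in $S$ tending to infinity. Since $E\to0$ and $u\ge u_1$, some $\rho_i$ would stay away from zero along a subsequence, and its $K$ would diverge. Finally, $u'$ is bounded on $S$.

*Step 4: convergence.* Suppose that $u$ has no limit in $[0,\infty]$. It then traverses some interval $[u_1,u_2]\subset(0,\infty)$ upwards during infinitely many disjoint time intervals $T_n$. After shrinking $[u_1,u_2]$, we may assume that $G$ either has no zero on it or vanishes identically on it. The lengths of the $T_n$ are bounded below, because $u'$ is bounded on $S$.

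If $G$ has no zero there, each $T_n$ contributes at least a fixed positive amount to $\int\rho G^2$. This contradicts (11).

If $G\equiv0$ there, then $\rho$ is constant on $T_n$ and $\rho_i'\propto e^{-\lambda_iN}$. The change of $\rho_i$ over $T_n$ therefore obeys

$$(\Delta\rho_i)^2\le\frac2{\lambda_i}\int_{T_n}\rho_i'^{\,2}\le C'\int_{T_n}D_i\longrightarrow0.$$

The first inequality follows by direct integration, and the second from $(X-Y)\ln(X/Y)\ge(X-Y)^2/\max(X,Y)$. Since $\Delta E\le0$, this contradicts $\Delta u=u_2-u_1$.

So $u$ has a limit. If the limit is finite and positive, we can choose $S$ to contain a half-line. Then (11) and the lower bound on $\rho$ force $G(H_\infty)=0$. ∎

The next statement gives the composition of the final state. Let $\lambda_*=\min\{\lambda_-,\lambda_1,\dots,\lambda_m\}$.

**Proposition 1.** *If $G\to G_\infty$ along a solution, with $-\lambda_*<G_\infty\le\infty$, then*

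$$\frac E\rho\to0,\qquad\frac{\rho_i}\rho\to\frac{\nu_i}{\lambda_i+G_\infty},\qquad\frac{u'}u\to G_\infty.\tag{12}$$

*Proof.* The integral of $\lambda_*+G$ up to $N_+$ diverges. This follows from the hypothesis if $N_+=\infty$, and from Lemma 2 otherwise. The first limit now follows from $(E/\rho)'\le-(\lambda_-+G)E/\rho$.

The ratio $r_i=\rho_i/\rho$ obeys $r_i'=\nu_i-(\lambda_i+G)r_i$. At late times we may use the variable $d\tau=(\lambda_i+G)dN$, which runs to infinity. Then $dr_i/d\tau=\nu_i/(\lambda_i+G)-r_i$, which gives the second limit.

The third follows from $u'/\rho=G+\sum_i(\nu_i-\lambda_ir_i)+E'/\rho$ and $u/\rho=1+\sum_ir_i+E/\rho$. ∎

There are thus three possible fates.

**When $H_\Lambda<H_\infty<\infty$,** the universe expands for an infinite time. Proposition 1 applies with $G_\infty=0$ and gives

$$q\to-1,\qquad\rho\to\rho_*=\frac{3H_\infty^2-\Lambda}{1+\sum_i\nu_i/\lambda_i},\qquad\rho_i\to\frac{\nu_i}{\lambda_i}\rho_*.\tag{13}$$

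This is an isotropic de Sitter state. For $m\ge1$ it is an accelerating scaling state.

**When $H_\infty=H_\Lambda$,** all densities vanish asymptotically. For $\Lambda>0$ the limit is the usual de Sitter state. For $\Lambda=0$, suppose that $G(0^+)$ exists and exceeds $-\lambda_*$. Then $E/H^2\to0$ and $q\to-1-G(0^+)/2$.

If $w_-$ and all $w_i$ are at least $-1/3$, then $\lambda_*=2$, and the condition says exactly that this value of $q$ is negative. The threshold is sharp. In an open FLRW universe with DM alone and $\Gamma=H$, we have $G=-2$ and $E/\rho$ is constant.

**When $H_\infty=\infty$,** suppose that $G(\infty)$ exists. It is nonnegative, since otherwise $\rho$, and hence $u$, would be bounded. So $E/H^2\to0$ and $q\to-1-G(\infty)/2$.

If $G(\infty)>0$, then $H\ge\sqrt{\rho/3}$ grows at least exponentially in $N$, and the remaining time $\int dN/H$ is finite. For finite $G(\infty)>0$ we have $N_+=\infty$, so this is a big rip. If instead $G\ge CH^k$ at large $H$ with $C,k>0$, then $(\ln\rho)'\ge C(\rho/3)^{k/2}$, and the singularity occurs at a finite scale factor.

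We can now decide when the first fate is universal.

**Theorem 2 (cosmic no-hair).** *Fix $\Gamma$, $\Lambda$, the $\nu_i$ and the $w_i$, and let $H_*>H_\Lambda$. Every solution of the class in Section II approaches the state (13) with $H_\infty=H_*$ if and only if*

$$(H-H_*)\big[\Gamma(H)-(3+\nu)H\big]<0\quad\text{for all }H>H_\Lambda,\ H\ne H_*.\tag{14}$$

*Proof.* Assume (14). If $u\to0$, then $\rho$ eventually increases, which contradicts $0<\rho\le u$. If $u\to\infty$, then $\rho$ eventually decreases, so $\rho$, the $\rho_i$ and $E$ are bounded, again a contradiction. Theorem 1 leaves only $H_\infty=H_*$.

For the converse we use flat FLRW solutions with $E=0$, and write $u_*=3H_*^2-\Lambda$. Every zero of $G$ gives a stationary solution (13), so there is no zero other than $u_*$. It remains to exclude the wrong sign on either side.

If $G>0$ above $u_*$, a solution with $\rho(0)>u_*$ keeps $u\ge\rho(0)$. If $G<0$ below $u_*$, take $\rho_i(0)=\nu_i\rho(0)/\lambda_i$ with $u(0)<u_*$. While $u<u_*$ we have $\rho\le\rho(0)$, and hence $\rho_i\le\rho_i(0)$. Thus $u\le u(0)$ forever. In both cases $u$ fails to approach $u_*$. ∎

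No smallness of the initial shear, curvature or densities is needed.

### B. Model: $\Gamma=\sum_k\Gamma_kH^k$

Take $\Lambda=0$ and a finite sum with real exponents and positive coefficients. We put $\Gamma_1=0$ if the linear term is absent. All eleven rates $\Gamma(H)$ of [10] are of this form. Unless it is constant, $G$ is strictly convex in $\ln H$ and has at most two zeros.

The proof of Theorem 2 excludes $H\to0$ when $G>0$ at small $H$, and excludes $H\to\infty$ when $G<0$ at large $H$. Section III A then gives Table I.

| Exponents | Condition | Fate of every solution |
|---|---|---|
| some $k<1$, none $>1$ | $\Gamma_1<3+\nu$ | the unique de Sitter state |
| some $k<1$, none $>1$ | $\Gamma_1\ge3+\nu$ | $H\to\infty$ and $q\to(1+\nu-\Gamma_1)/2$ |
| only $k=1$ | $\Gamma_1<,\,=,\,>3+\nu$ | $H\to0$, a positive constant, or $\infty$, respectively |
| some $k>1$, none $<1$ | $\Gamma_1<3+\nu$ | $H\to0$, $H\to H_+$, or blow-up |
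| some $k<1$, some $k>1$ | $\min G\le0$ | $H\to H_-$, $H\to H_+$, or blow-up |
| some $k>1$ | $G>0$ everywhere | blow-up |

*Table I. Late-time behaviour in Bianchi types I–VIII. The zeros of $G$ are $H_-\le H_+$, with only $H_+$ present in the fourth row. Blow-up means $H\to\infty$ at finite time and finite scale factor.*

In the fourth and fifth rows, every solution with $\rho(0)>3H_+^2$ blows up, because $\rho$ then keeps increasing. For $m=0$ we have $u'=G\rho+E'$, so $H$ decreases wherever $G<0$. In that case every solution with $H(0)<H_+$ tends to $0$ in the fourth row, and to $H_-$ in the fifth when $H_-<H_+$.

In particular, the stable points $C_1$, $I_1$, $J_1$ and $M_1$ of [10] represent singularities at finite scale factor.

### C. Model: arbitrary $\Gamma(H)$ with one conserved fluid

Consider a flat FLRW universe with $\Lambda=0$, containing DM and one fluid of density $\rho_f>0$ and constant equation of state $w$. For later use, let $Q$ be the rate of energy transfer from the DM to this fluid. Set

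$$x=\frac\rho{3H^2},\quad y=\ln\frac x{1-x},\quad U=\ln 3H^2,\quad\lambda=3(1+w),\quad c=\frac\Gamma H+3w.$$

The field equations become

$$U'=cx-\lambda,\qquad y'=c-J,\qquad J=\frac QH\left(\frac1\rho+\frac1{\rho_f}\right).\tag{15}$$

In this subsection $Q=0$. Theorem 1 covers $w>-1$ directly, and it covers $w=-1$ on identifying $\rho_f$ with $\Lambda$. The following statement adds phantom fluids and scaling states.

**Proposition 2.** *Let $Q=0$ and $w\ne-1$.*

*(i) The parameter $q$ crosses $-1$ at most once, and only from above.*

*(ii) If $w<-1$, then $H\to\infty$.*

*(iii) Suppose that $H\to0$ or $H\to\infty$, and that $c\to c_\infty$. Then $x\to1$ if $c_\infty>0$, and $x\to0$ if $c_\infty<0$. If $c_\infty=0$ and $\int|c|\,dH/H$ converges at that end, $x$ has a limit in $(0,1)$.*

*(iv) If $w>-1$, each $x_*\in(0,1)$ is the limit of $x$ along at most one orbit.*

*Proof.* (i) Wherever $u'=0$, we have $u''=G^2\rho+\lambda^2\rho_f>0$. Every stationary point of $H$ is thus a strict minimum, so there is at most one.

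(ii) The proof of Lemma 2 still applies. Hence either $\rho\to\infty$, or $N_+=\infty$ and $\rho_f\to\infty$.

(iii) If $N_+<\infty$, then $\rho\to\infty$ while $\rho_f$ stays bounded, so $x\to1$ and $c_\infty=\infty$. Otherwise we integrate $y'=c$. When $c_\infty=0$ we have $U'\to-\lambda\ne0$, so the stated condition gives $\int|c|\,dN<\infty$.

(iv) On such an orbit $N_+=\infty$ and $u=\rho_f/(1-x)\to0$. By (i), $U'=cx-\lambda<0$ throughout. Comparing two such orbits at equal $U$ gives

$$-\frac{d(y_2-y_1)}{dU}=\frac{c^2(x_2-x_1)}{(\lambda-cx_1)(\lambda-cx_2)}.$$

The denominator is positive, and $x_2-x_1$ has the sign of $y_2-y_1$. So $|y_2-y_1|$ cannot decrease as $H$ decreases. It tends to zero only if the orbits coincide. ∎

A line of scaling states may attract as a set, as happens in [10]. For $w>-1$, however, part (iv) shows that no choice of $\Gamma(H)$ makes the final density ratio on such a line independent of the initial data.

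### D. Model: $\Gamma=\widehat\Gamma(H)+\gamma_H\dot H$

This family contains both classes of rates used in [10]. We return to Bianchi types I–VIII, with $m=0$. Let $\widehat\Gamma$ and $\gamma$ be $C^1$ on an open interval $I\subset(0,\infty)$, and put $\widehat G=\widehat\Gamma/H-3$.

**Proposition 3.** *Suppose that $\widehat G$ vanishes identically on no interval. Along every solution with $H\in I$ and $a\to\infty$, $H$ has a finite or infinite limit. If the limit lies in $I$ and exceeds $H_\Lambda$, it is a zero of $\widehat G$.*

*Proof.* From $(\ln\rho-\gamma)'=\widehat G$ and $\rho=3H^2-\Lambda-E$ we get

$$(6H-\rho\gamma_H)H'=\rho\widehat G+E'.\tag{16}$$

Fix $H_1\in I$ with $H_1>H_\Lambda$ and $\widehat G(H_1)\ne0$, and consider the times at which $H=H_1$. By Lemma 1, the right side eventually has the strict sign of $\widehat G(H_1)$. The bracket on the left is a constant plus $\gamma_H(H_1)E$. Since $E$ is monotone, the bracket also has a fixed sign eventually.

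Thus $H'$ has the same strict sign at all late visits to $H_1$, so there is at most one such visit. These levels are dense, and therefore $H$ has a limit. If the limit lies in $I$ and exceeds $H_\Lambda$, then $\ln\rho-\gamma$ converges. The limit of its derivative $\widehat G$ must then be zero. ∎

For $\widehat\Gamma=0$ we have $\widehat G=-3$, so a de Sitter state supported by DM can occur only where $\gamma$ is singular. This explains why the point $S_3$ of [10] lies exactly at the logarithmic singularity of the function $\gamma$ chosen there.

### E. Model: $\Gamma(H)$ with a general interaction

We now take the flat two-fluid system (15) with $w>-1$ and

$$Q=H\left[\alpha(H)\rho+\beta(H)\rho_f+\delta(H)\frac{\rho\rho_f}{\rho+\rho_f}\right].\tag{17}$$

The three functions are $C^1$ and satisfy $\alpha\ge0\ge\beta$, which keeps both densities positive. We assume $c>0$, which is automatic for $\Gamma>0$ and $w\ge0$.

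**Theorem 3.** *Suppose that one of the following holds for all $H>0$:*

*(a) $d(\Gamma/H)/dH<0$;*

*(b) $\delta\le0$ and $d(c/H^2)/dH<0$.*

*Then $H$ has a limit in $[0,\infty]$ along every solution. If the limit is finite and positive, the solution converges to a critical point with $q=-1$ and $x=\lambda/c$.*

*Proof.* We use Lemma 3 of Appendix A.

In case (a), $c$ is decreasing and $I=\{U:c>\lambda\}$ is either empty or of the form $(-\infty,U_1)$, with $U_1\le\infty$. Outside $I$ we have $U'<0$. A solution therefore either has monotone $H$, or enters $I$ and remains there. On $I$, the system (15) has the form (A1) with

$$X=x\in(0,1),\qquad L=y,\qquad A=\lambda/c,\qquad\Psi=1-J/c.$$

Here $A_U>0$, and $J=\alpha/(1-x)+\beta/x+\delta$ is nondecreasing in $x$. The lemma applies.

In case (b), we use the variables $u$ and $\rho$:

$$u'=c\left(\rho-\frac{\lambda u}c\right),\qquad(\ln\rho)'=\frac\Gamma H-3-\alpha-\beta\,\frac{u-\rho}\rho-\delta\left(1-\frac\rho u\right).\tag{18}$$

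These formulas define a system for all $u,\rho>0$. It has the form (A1), with $u$ as first variable, $X=\rho$, $L=\ln\rho$ and $A=\lambda u/c$. By hypothesis $A_u>0$. The $\rho$-derivative of the last expression in (18) is $\beta u/\rho^2+\delta/u\le0$, so the lemma applies again.

Finally, suppose that the limit of $H$ is finite and positive. Then $N_+=\infty$, and

$$x'=(c-\delta)x(1-x)-\alpha x-\beta(1-x)\tag{19}$$

is bounded. Hence $U''$ is bounded. A convergent function with bounded second derivative has first derivative tending to zero. So $U'\to0$ and $x\to\lambda/c$. ∎

For $w\ge0$, the inequality on $c/H^2$ in (b) holds for every sum of Section III B with exponents below $3$. This includes all eleven rates $\Gamma(H)$ of [10].

The six models of [11] have $\Gamma=\Gamma_0$ and $w\ge0$, so they satisfy (a). Their only nonzero coefficient is $\alpha$ (models A, B), $\beta$ (C, D) or $\delta$ (E, F). It is constant in A, C and E, and has the form $\Gamma_I/H$ in B, D and F. For B and F we take $\Gamma_I<\Gamma_0$.

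In all six models $H$ decreases when $H\ge\Gamma_0/3$, and (18) shows that $\rho$ increases when $H$ is small. Hence $H_\infty$ is finite and positive. Setting $x=\lambda/c$ and $x'=0$ in (19) identifies the limit.

**For models A and B,** the only possibility is $\Gamma_0/H=3+\alpha$ with $x=\lambda/(\lambda+\alpha)$.

**For models C, D and F, and for model E with $\delta\le\lambda$,** the only possibility is $H=\Gamma_0/3$ with $x=1$.

**For model E with $\delta>\lambda$,** the limit $x=1$ is impossible, because it would give $y'\to\lambda-\delta<0$. Hence $c\to\delta$ and $x\to\lambda/\delta$.

Thus the de Sitter scaling points found in [11] for models A, B and E attract every solution with positive densities.

### F. Model: $\Gamma=\Gamma_0+\Gamma_1H+\Gamma_2H^2$ with $Q=\varepsilon\rho\rho_f$

This is the three-parameter rate of [10], combined with the product interaction studied by Lip [17]. It corresponds to (17) with $\alpha=\beta=0$ and $\delta=3\varepsilon H$. Let $\Gamma_0,\Gamma_2>0$ and $\Gamma_1,w\ge0$, and define

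$$H_m=\sqrt{\Gamma_0/\Gamma_2},\qquad s=\sqrt{\Gamma_0\Gamma_2},\qquad b=\Gamma_1+3w,\qquad c_0=b+2s.$$

**Theorem 4.** *Suppose that $b>0$ and $\Gamma_1+2s>3$. For every $\varepsilon$ below and sufficiently close to $c_0/(3H_m)$, the system has an attracting limit cycle. On it $q<0$ at all times, and $q+1$ changes sign periodically.*

*Proof.* Put $h=\ln(H/H_m)$ and $j=3\varepsilon H_m$. Then $c=b+2s\cosh h\ge c_0>\lambda$. In the time $d\tau=c\,dN$, equations (15) read

$$\frac{dh}{d\tau}=\frac{x(y)-A(h)}2,\qquad\frac{dy}{d\tau}=-f(h),\qquad A=\frac\lambda c,\quad f=\frac{je^h}c-1.\tag{20}$$

The critical point satisfies $j=s+be^{-h}+se^{-2h}$. Its coordinate $h_*(j)$ vanishes at $j=c_0$ and has negative derivative. The Jacobian there has positive determinant and trace $\lambda s\sinh h_*/c^2$. A complex pair of eigenvalues therefore crosses transversally into the right half-plane as $j$ decreases through $c_0$.

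At $j=c_0$, let $A_0=\lambda/c_0$ and $\omega=\sqrt{A_0(1-A_0)/2}$, and put $\eta=-\omega(y-y_*)$. The system becomes

$$\frac{dh}{d\tau}=-\omega\eta+P,\qquad\frac{d\eta}{d\tau}=\omega h+S,$$

where $P$ and $S$ are of at least second order. Here $P$ is the sum of $[A_0-A(h)]/2$ and a function of $\eta$ alone, while $S=\omega[f(h)-h]$.

For a system in this form, the first Lyapunov coefficient $l_1$ is given by [19]

$$16\,l_1=P_{hhh}+P_{h\eta\eta}+S_{hh\eta}+S_{\eta\eta\eta}+\frac{P_{h\eta}(P_{hh}+P_{\eta\eta})-S_{h\eta}(S_{hh}+S_{\eta\eta})-P_{hh}S_{hh}+P_{\eta\eta}S_{\eta\eta}}\omega,$$

with all derivatives taken at the origin. If $l_1<0$, the Hopf theorem gives a small attracting periodic orbit on the side where the critical point is unstable.

In our case all mixed derivatives vanish, $S$ does not depend on $\eta$, and $P_{hhh}=0$ because $A$ is even. The expansions

$$A=A_0-\frac{\lambda s}{c_0^2}h^2+O(h^4),\qquad f=h+\frac b{2c_0}h^2+O(h^3)$$

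give $P_{hh}=\lambda s/c_0^2$ and $S_{hh}=\omega b/c_0$. Therefore

$$16\,l_1=-\frac{\lambda sb}{c_0^3}<0.$$

On the resulting cycle $h$ is periodic and nonconstant, so $q+1=-h'$ changes sign. The cycle shrinks to the critical point as $j\to c_0$, so $q<0$ on it when $j$ is close to $c_0$. ∎

This rate satisfies $d(c/H^2)/dH<0$. The example thus shows that Theorem 3 fails without a hypothesis such as (a) or (b), and that the condition $\delta\le0$ cannot be dropped from (b).

## IV. Summary and Conclusions

We have studied the late-time behaviour of matter creation cosmologies without choosing a formula for the creation rate. The outcome depends on how the DM exchanges energy with the other fluids.

### A. No interaction, or $Q_i=\nu_iH\rho$

In Bianchi types I–VIII, the Hubble rate tends to a root of $\Gamma=(3+\nu)H$, to its least possible value $H_\Lambda$, or to infinity. No rate $\Gamma(H)$ can produce sustained oscillations of $H$, whatever the number of fluids. Condition (14) is necessary and sufficient for one de Sitter state to attract everything.

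For $w>-1$, the de Sitter attractors obtained in [10] for $\Gamma=\Gamma_0$, $\Gamma_0H^{-1}$ and $\Gamma_0H^{-2}$ are special cases. They remain global attractors with baryons, radiation, negative curvature and arbitrarily large shear. For $w<-1$, every noninteracting flat two-fluid solution has $H\to\infty$.

### B. General interactions

In the flat two-fluid model with $w>-1$, an interaction is necessary for an individual scaling state to be attracting. Under either condition of Theorem 3 the Hubble rate still has a limit, and the scaling points of [11] are global attractors. Beyond those conditions, a list of critical points can miss an attractor. Theorem 4 gives a universe that accelerates forever while the density ratio of the two fluids oscillates.

Our results concern homogeneous solutions and exclude Bianchi type IX, including the closed FLRW universe. Theorems 3 and 4 are proved for two fluids in a flat universe. Proposition 3 applies only to solutions with $a\to\infty$. Stability against inhomogeneous perturbations and agreement with observations are separate questions.

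## Appendix A

**Lemma 3.** *Let $I$ and $D$ be open intervals, and let $L:D\to\mathbb R$ be an increasing diffeomorphism onto $\mathbb R$. On $I\times D$ consider*

$$U'=c(U)\,[X-A(U)],\qquad L(X)'=c(U)\,\Psi(U,X),\tag{A1}$$

*where $c>0$, $A:I\to D$ and $\Psi$ are $C^1$, with $A_U>0$ and $\Psi_X\le0$. Along every maximal forward solution, $U$ has a limit, possibly an endpoint of $I$.*

*Proof.* Define

$$W=\int_{A(U)}^X[\xi-A(U)]\,dL(\xi)-\int^U\Psi(v,A(v))\,dv.$$

Differentiation gives

$$W'=c\,(X-A)\Big\{\Psi(U,X)-\Psi(U,A)-A_U\,[L(X)-L(A)]\Big\}\le0,\tag{A2}$$

with equality only if $X=A(U)$. Because $L$ maps onto $\mathbb R$, $W$ tends to $+\infty$ as $X$ approaches either end of $D$. This holds uniformly for $U$ in compact subsets of $I$.

Suppose that $U$ has no limit. It then traverses some interval $[U_1,U_2]\subset I$ upwards infinitely often. Since $W$ is nonincreasing, the part of the orbit over this interval lies in a compact subset of $I\times D$. The solution therefore exists for all future $N$, and it has an $\omega$-limit point over each $U\in[U_1,U_2]$.

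The $\omega$-limit set is invariant and $W$ is constant on it. By (A2), its orbits satisfy $X=A(U)$. They have $U'=0$ and so are critical points. Hence the whole curve $X=A(U)$ over $[U_1,U_2]$ consists of critical points, and $\Psi(U,A(U))=0$ there.

By uniqueness, the solution never meets this curve. During an upward traversal we thus have $X>A(U)$, so $\Psi\le0$ and $X$ is nonincreasing. Every such traversal must therefore start with $X>A(U_2)$. The starting points accumulate at an $\omega$-limit point with $U=U_1$ and $X\ge A(U_2)>A(U_1)$. This contradicts $X=A(U)$ on the $\omega$-limit set. ∎
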